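\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cCFL}{\mathcal{CFL}}
\newcommand{\cCFK}{\mathcal{CFK}}
\newcommand{\cHFL}{\mathcal{HFL}}
\newcommand{\grw}{\mathrm{gr}_{\mathbf{w}}}
\newcommand{\grz}{\mathrm{gr}_{\mathbf{z}}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

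\title{A short proof of formality for 2-component L-space links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zemke and Zhou proved that the link Floer complex of a 2-component
L-space link is formal. We give a short proof which uses neither homological
perturbation nor deformation theory. After inverting $U$, a map from the
complex to its homology exists by linear algebra. The negative powers of $U$
can then be removed, because every cellular 2-cochain on the square grid is a
coboundary. From this map we also recover their computation of the surgery
bimodule, on which their formula for L-space satellite operators rests.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the link Floer complexes of L-space links. Link Floer
homology was defined by Ozsv\'ath and Szab\'o \cite{OSLinks}. For a link
$L=L_1\cup L_2$ in $S^3$, its full version is a free, finitely generated chain
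complex $\cCFL(L)$ over
\[
R_2=\bF[W_1,Z_1,W_2,Z_2],\qquad \bF=\Z/2.
\]
We denote its homology by $\cHFL(L)$. The products $U_1=W_1Z_1$ and
$U_2=W_2Z_2$ have a common action $U$ on homology. One calls $L$ an
\emph{L-space link} if all of its sufficiently positive integral surgeries are
L-spaces.

\subsection{Formality of the link Floer complex}

Our main purpose is to give a simple proof of the following theorem of Chen,
Zemke and Zhou.

\begin{thm}[{\cite[Theorem 1.2]{CZZ}}]\label{thm:formal}
For every 2-component L-space link $L$, there is a grading preserving,
$R_2$-linear quasi-isomorphism $\cCFL(L)\to\cHFL(L)$.
\end{thm}

\begin{cor}\label{cor:res}
For such a link, $\cCFL(L)$ is homotopy equivalent to a free resolution of
$\cHFL(L)$. Its homotopy type can be computed from the Alexander polynomials of
$L$, $L_1$ and $L_2$.
\end{cor}

We now outline the proof. Put $C=\cCFL(L)$ and $M=\cHFL(L)$. The L-space
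condition gives an exact sequence
\begin{equation}\label{eq:ses}
0\to M\to M^\infty\to M^+\to 0,\qquad M^\infty=U^{-1}M,
\end{equation}
modeled on the sequence relating $\mathit{HF}^-$, $\mathit{HF}^\infty$ and
$\mathit{HF}^+$. Linear algebra provides a chain map $C\to M^\infty$ which
induces the inclusion of $M$. It can be homotoped into $M$ provided that its
projection to $M^+$ is null-homotopic. For grading reasons, the only obstruction
is a function on the unit squares of the Alexander lattice, taken modulo
coboundaries of functions on edges. In the plane, every such function is a
coboundary. The argument is given in Sections~\ref{sec:invert}--\ref{sec:proof},
and needs only the two standard lemmas of Section~\ref{sec:algebra} and the
description of $M$ in Section~\ref{sec:Lspace}.

Formality was proved for L-space knots by Ozsv\'ath and Szab\'o \cite{OSLens},
and for plumbed L-space links by Borodzik, Liu and Zemke \cite{BLZ}. The
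original proof of Theorem~\ref{thm:formal} slices $C$ into staircase complexes,
transfers the action of $W_1$ and $Z_1$ to an $A_\infty$-action on these, and
compares the result with a candidate by Koszul duality. The same authors give a
second account in \cite{CZZ2}, using the Koszul dual of the surgery algebra.

The closest earlier work is that of Hendricks, Stoffregen and Zemke \cite{HSZ}.
They use homological perturbation to present $C$ as a deformation of a free
resolution of $M$. They then develop an obstruction theory, which shows that the
deformation is trivial when certain graded pieces of $\Ext^i_{R_2}(M,M)$ vanish,
and they recover Theorem~\ref{thm:formal} from this criterion. We share with
\cite{CZZ,HSZ} the use of parity and of the Koszul resolution. Moreover, our
obstruction lies in $\Ext^2_{R_2}(M,M^+)$, which is related to their
$\Ext^3_{R_2}(M,M)$ by the connecting map of \eqref{eq:ses}, so we claim no
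novelty for the vanishing itself. The simplification comes from
\eqref{eq:ses}. It replaces the classification of deformations by the lifting of
a single chain map, and with coefficients in $M^+$ the required coboundary can
be written down at once. No $A_\infty$-structures, minimal resolutions or
staircases enter the proof. Our use of the cells of the Alexander lattice is
reminiscent of lattice homology \cite{GN,BLZ}.

\subsection{The surgery bimodule and satellites}

Zemke \cite{ZemBordered} expresses the link surgery formula of Manolescu and
Ozsv\'ath \cite{MO} in terms of modules over an algebra $\cK$. In particular, a
2-component link with integral framing $\Lambda$ has a $DA$-bimodule
${}_{\cK}\cX_\Lambda(L)^R$, where $R=\bF[W_2,Z_2]$. For L-space links, Chen,
Zemke and Zhou identify it with a bimodule ${}_{\cK}\cY_\Lambda(L)^R$ assembled
from staircases, which we recall in Section~\ref{sec:Y}. We deduce this
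refinement from Theorem~\ref{thm:formal}.

\begin{thm}[{\cite[Theorems 1.5 and 5.1]{CZZ}}]\label{thm:bimodule}
For every 2-component L-space link $L$ and integral framing $\Lambda$, we have
\[
{}_{\cK}\cX_\Lambda(L)^R\simeq{}_{\cK}\cY_\Lambda(L)^R.
\]
In particular, the homotopy type of this bimodule depends only on $\Lambda$ and
the Alexander polynomials of $L$, $L_1$ and $L_2$.
\end{thm}

The proof in \cite{CZZ} uses the quasi-invertibility of the bimodule which
converts type-$D$ actions of $\cK$ into type-$A$ actions. That fact rests on a
computation of the bimodule of the identity cobordism \cite[Section~7]{CZZ}. Our
proof needs neither result.

Suppose that $P$ is a pattern in the solid torus, and let $L_P$ be the union of
a meridian of the solid torus with $P$. As explained in \cite[Section~9]{CZZ},
Zemke's gluing theorems \cite{ZemBordered,ZemExact} give, for every pattern,
\[
\cCFK(P(K,n))^R\simeq
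\cX_n(K)^{\cK}\boxtimes{}_{\cK}\cH^{\cK}\boxtimes{}_{\cK}\cX_{(0,0)}(L_P)^R.
\]
Here $P(K,n)$ is the $n$-twisted satellite of $K$, while $\cX_n(K)$ and $\cH$
are the surgery modules of $K$ and of the negative Hopf link. When $L_P$ is an
L-space link, Theorem~\ref{thm:bimodule} replaces the last factor by
$\cY_{(0,0)}(L_P)$, and the result is the satellite formula of \cite{CZZ}. We do
not revisit the gluing theorems, or the expansion and truncation of this tensor
product.

\section{Algebraic background}\label{sec:algebra}

In this section, $S$ is a polynomial ring over $\bF$ on a finite set $V$ of
homogeneous variables. Modules are multigraded, and a \emph{complex} is a module
with a homogeneous, $S$-linear differential $\d$. We write $\Hom$ for the span
of the homogeneous maps. Both lemmas below are standard.

\subsection{Free complexes}

\begin{lem}\label{lem:free}
An acyclic free complex over $S$ is contractible. Hence a quasi-isomorphism
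between free complexes is a homotopy equivalence.
\end{lem}

\begin{proof}
If $D$ is free and acyclic, its module of cycles $B$ fits into an exact sequence
$0\to B\to D\xrightarrow{\d}B\to 0$. Up to a grading shift, $B$ is therefore its
own $j$-th syzygy for every $j$. By Hilbert's syzygy theorem $B$ is projective,
so the sequence splits and $D$ is contractible. For the second claim, take $D$
to be the mapping cone.
\end{proof}

\subsection{The Koszul resolution}

The next lemma is the universal coefficient spectral sequence, written using the
Koszul resolution. For $\veps\subseteq V$, let $X_\veps$ be the product of the
variables in $\veps$.

\begin{lem}\label{lem:koszul}
Let $C$ be a free complex over $S$, and let $N$ be an $S$-module. There is a
spectral sequence converging to $H_*\Hom_S(C,N)$, whose $E_1$ page consists of
families $\phi=(\phi_\veps)_{\veps\subseteq V}$ of $\bF$-linear maps
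$H_*(C)\to N$, with differential
\begin{equation}\label{eq:d1}
(d_1\phi)_\veps(m)=\sum_{X\in\veps}
\Big(X\phi_{\veps\setminus\{X\}}(m)+\phi_{\veps\setminus\{X\}}(Xm)\Big).
\end{equation}
A family has degree zero when $\deg\phi_\veps=\deg X_\veps-|\veps|\deg\d$ for
all $\veps$.
\end{lem}

\begin{proof}
The Koszul complex of the regular sequence $(X\otimes1+1\otimes X)_{X\in V}$
resolves $S$ over $S\otimes_{\bF}S$; see \cite[Section~4.5]{Weibel}. Tensoring
it with $C$ gives a free complex
$\bigoplus_\veps S\theta_\veps\otimes_{\bF}C$, with differential
\[
\theta_\veps\otimes x\mapsto\theta_\veps\otimes\d x+\sum_{X\in\veps}
\big(X\theta_{\veps\setminus\{X\}}\otimes x
+\theta_{\veps\setminus\{X\}}\otimes Xx\big),
\]
together with a quasi-isomorphism to $C$. Here
$\deg\theta_\veps=\deg X_\veps-|\veps|\deg\d$. By Lemma~\ref{lem:free}, we may
use this complex in place of $C$. Apply $\Hom_S(-,N)$ and take the spectral
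sequence of the finite filtration by $|\veps|$.
\end{proof}

\section{Heegaard Floer background}

\subsection{Link Floer homology and L-space links}\label{sec:Lspace}

Let $L=L_1\cup L_2$ be an oriented link in $S^3$ with linking number $\ell$, and
write $C=\cCFL(L)$ and $M=\cHFL(L)$. These carry Maslov gradings $\grw$ and
$\grz$, and an Alexander grading $A=(A_1,A_2)$ with values in the planar lattice
$\bH(L)=(\Z+\ell/2)^2$. We call $(\grw,\grz,A_1)$ the \emph{degree}. It
determines $A_2$, since $\grw-\grz=2(A_1+A_2)$. The variable $W_i$ lowers $\grw$
by $2$ and $A_i$ by $1$, while $Z_i$ lowers $\grz$ by $2$ and raises $A_i$ by
$1$. They preserve the remaining gradings. We have $\deg\d=(-1,-1,0)$, and so
$\deg U=2\deg\d$.

If $L$ is an L-space link, then the large surgery theorem
\cite[Theorem~12.1]{MO} shows that $M$ is free of rank one over $\bF[U]$ in each
Alexander grading:
\begin{equation}\label{eq:M}
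M=\bigoplus_{s\in\bH(L)}\bF[U]\cdot g_s,\qquad
A(g_s)=s,\qquad \grw(g_s)=-2H_L(s).
\end{equation}
Here $H_L$ is the integer valued $H$-function of $L$. This is all the Floer
theory that Theorem~\ref{thm:formal} requires.

The statements about Alexander polynomials use a theorem of Gorsky and N\'emethi
\cite[Theorem~2.2.11]{GN}. For a sublink $J$, let $\chi_J(t)$ be the Euler
characteristic of $\mathit{HFL}^-(J)$ in Alexander grading $t$. These numbers
are the coefficients of the suitably normalized Alexander polynomial of $J$, or
of the series $\Delta_J(x)/(1-x^{-1})$ when $J$ is a knot \cite{OSLinks}. For an
L-space link, the theorem says that $H_{L_i}(s)=\sum_{t>s}\chi_{L_i}(t)$ and
\begin{equation}\label{eq:GN}
H_L(s_1,s_2)=H_{L_1}(s_1-\ell/2)+H_{L_2}(s_2-\ell/2)
-\sum_{t_1>s_1,\ t_2>s_2}\chi_L(t_1,t_2).
\end{equation}
In this normalization, $\ell=\sum_t\chi_L(t)$.

\subsection{The surgery algebra and its modules}\label{sec:surgery}

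This material is needed only for Theorem~\ref{thm:bimodule}. The algebra $\cK$
has two idempotents, labeled $0$ and $1$. As a vector space,
\[
\cK=\cK_0\oplus\cK_1\oplus\cK_1\sigma\oplus\cK_1\tau,\qquad
\cK_0=\bF[W_1,Z_1],\qquad \cK_1=\bF[U_1,T^{\pm1}].
\]
The ring $\cK_i$ lies in idempotent $i$. The elements $\sigma$ and $\tau$ go
from idempotent $0$ to idempotent $1$, and satisfy
\begin{equation}\label{eq:relations}
\sigma W_1=U_1T^{-1}\sigma,\quad \sigma Z_1=T\sigma,\quad
\tau W_1=T^{-1}\tau,\quad \tau Z_1=U_1T\tau.
\end{equation}

By a \emph{bimodule} we mean an $R$-module with an $R$-linear $A_\infty$-action
$(m_j)_{j\ge1}$ of $\cK$. Morphisms are families of $R$-linear maps
$F_{j+1}(a_j,\dots,a_1,-)$, and $d$ denotes their usual differential. After
tensoring with $R$, the $DA$-bimodules of \cite{LOT} are exactly the bimodules
which are free over $R$. We postpone completions to
Section~\ref{sec:completions}.

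For any 2-component link with framing $\Lambda=(\lambda_1,\lambda_2)$, the
construction of $\cX={}_{\cK}\cX_\Lambda(L)^R$ in \cite{MO,ZemBordered} has the
following properties. For \ref{X2}, see \cite[Lemma~7.2]{ZemExact} and
\cite[Proposition~6.5]{OSLinks}.

\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} We have $\cX=C\oplus C^1$, and $m_j=0$ for $j>2$. The summand
$C^1$ in idempotent $1$ is a free, finitely generated complex over
$\cK_1\otimes R$. It is graded by $(\grw,\grz,A_1)$, with $\deg T=(0,0,1)$ and
$\deg U_1=(-2,-2,0)$.
\item\label{X2} The complex $C^1$ is homotopy equivalent to the mapping cone of
$U_1+U_2$ acting on $\cK_1\otimes\cCFK(L_2)$.
\item\label{X3} The elements $\sigma$ and $\tau$ act by chain maps
$v,h\colon C\to C^1$, which extend to homotopy equivalences
\[
C[Z_1^{-1}]\to C^1\qquad\text{and}\qquad C[W_1^{-1}]\to C^1,
\]
respectively. The ground rings are identified by \eqref{eq:relations}. On
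elements with $A_1=s$, the map $v$ shifts degree by $(0,2s+\ell,0)$, and $h$
shifts degree by $(\ell-2s,0,\lambda_1)$.
\end{enumerate}

Through these formulas, each monomial of $\cK$ acts injectively on degrees. We
call a map \emph{homogeneous} if, for monomials $a_i$, it sends
$(a_j,\dots,a_1,x)$ into degree $a_j\cdots a_1\cdot\deg x$, shifted by a
multiple of $\deg\d$ which depends only on $j$.

\section{2-component L-space links}\label{sec:formality}

In this section we prove Theorem~\ref{thm:formal}. Let $L$ be a 2-component
L-space link, and set $M^\infty=U^{-1}M$ and $M^+=M^\infty/M$. By \eqref{eq:M},
the module $M^\infty$ is supported in even $\grw$-gradings and has at most one
non-zero element in each degree. In particular, $M$ and $M^+$ are supported in
disjoint sets of degrees. Each variable divides $U$, and so acts invertibly on
$M^\infty$. We write $[y]$ for the image in $M^+$ of $y\in M^\infty$.

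\subsection{Inverting $U$}\label{sec:invert}

\begin{lem}\label{lem:infty}
There is a degree preserving, $R_2$-linear chain map $C\to M^\infty$ which
induces the inclusion $M\subseteq M^\infty$.
\end{lem}

\begin{proof}
The element $U_1+U_2$ acts injectively on $C$ and by zero on $M$. By the long
exact sequence, $M$ injects into the homology of $C/(U_1+U_2)$. Inverting $U$,
we see that $M^\infty$ injects into the homology of $C\otimes_{R_2}\Bbbk$, where
\[
\Bbbk=U^{-1}\big(R_2/(U_1+U_2)\big)=\bF[U^{\pm1},Z_1^{\pm1},Z_2^{\pm1}].
\]
Every non-zero homogeneous element of $\Bbbk$ is a unit, so every graded
submodule of a graded $\Bbbk$-module has a complement. As over a field, we may
therefore project $C\otimes_{R_2}\Bbbk$ onto its homology, and then onto
$M^\infty$. Precompose with $C\to C\otimes_{R_2}\Bbbk$.
\end{proof}

\subsection{Squares in the Alexander lattice}\label{sec:squares}

\begin{lem}\label{lem:plus}
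Every degree preserving, $R_2$-linear chain map $C\to M^+$ is null-homotopic.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:koszul} with $S=R_2$ and $N=M^+$. It is enough to show that
every family $\phi$ of degree zero lies in the image of $d_1$.

If $|\veps|$ is odd, then $\phi_\veps\colon M\to M^+$ changes the parity of
$\grw$, and so vanishes. If $|\veps|$ is even, then $\phi_\veps$ has the degree
of $U^{-|\veps|/2}X_\veps$. When $\veps$ is $\emptyset$, $\{W_1,Z_1\}$,
$\{W_2,Z_2\}$ or $V$, this degree is zero, and again $\phi_\veps$ vanishes. This
leaves the sets $\veps=\{X_1,X_2\}$ with $X_i\in\{W_i,Z_i\}$. For such an
$\veps$ and a non-zero homogeneous $m\in M$, we can write
\[
\phi_\veps(m)=c(\veps,m)\,[U^{-1}X_1X_2m],\qquad c(\veps,m)\in\bF.
\]
The Alexander gradings of
\begin{equation}\label{eq:corners}
m,\qquad X_1m,\qquad X_2m,\qquad X_1X_2m
\end{equation}
are the corners of a unit square $Q(\veps,m)$ of the lattice $\bH(L)$.

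Call the pair $(\veps,m)$ \emph{essential} if $[U^{-1}X_1X_2m]\ne0$, that is, if
$X_1X_2m\notin UM$. An essential pair is determined by its square. Indeed, none
of the elements \eqref{eq:corners} lies in $UM$, so they are the generators
$g_s$ at the four corners. Among them, $m$ is the one with the largest value of
$\grw+\grz$, and the position of its corner determines $\veps$. We may therefore
define a function on unit squares by setting $c(Q(\veps,m))=c(\veps,m)$ for
essential pairs, and $c(Q)=0$ on all other squares.

There is an $\bF$-valued function $b$ on the edges of the lattice such that
\[
\sum_{e\subset\d Q}b(e)=c(Q)\qquad\text{for every unit square }Q.
\]
To construct it, set $b=0$ on all horizontal edges and along one vertical line,
and solve for the other vertical edges one at a time, moving outwards along each
row. For a variable $X$ and a non-zero homogeneous $m\in M$, let $e(X,m)$ be the
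edge joining $A(m)$ and $A(Xm)$. Put
\[
\psi_{\{X\}}(m)=b(e(X,m))\,[U^{-1}Xm],
\]
and put $\psi_\veps=0$ when $|\veps|\ne1$. Then $d_1\psi$ has degree zero, so it
too is supported on the sets $\veps=\{X_1,X_2\}$. For these sets, the four terms
of \eqref{eq:d1} correspond to the four sides of the square:
\[
(d_1\psi)_\veps(m)=\Big(\sum_{e\subset\d Q(\veps,m)}b(e)\Big)[U^{-1}X_1X_2m].
\]
If $(\veps,m)$ is essential, this equals $\phi_\veps(m)$ by the choice of $b$.
Otherwise both are zero. Hence $d_1\psi=\phi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:formal}}\label{sec:proof}

Let $f^\infty\colon C\to M^\infty$ be the map from Lemma~\ref{lem:infty}. By
Lemma~\ref{lem:plus}, its projection to $M^+$ equals $\eta\circ\d$ for some
homogeneous $R_2$-linear map $\eta\colon C\to M^+$. Since $C$ is free, $\eta$
has a homogeneous lift $\tilde\eta\colon C\to M^\infty$. The chain map
\[
f=f^\infty+\tilde\eta\circ\d
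\]
takes values in $M$. It agrees with $f^\infty$ on cycles, so $f\colon C\to M$
induces the identity on homology. \qed

\begin{proof}[Proof of Corollary~\ref{cor:res}]
The map $f$ is surjective with acyclic kernel. By induction on the resolution
grading, the augmentation of a free resolution of $M$ lifts through $f$ to a
chain map into $C$. This lift is a quasi-isomorphism, and hence a homotopy
equivalence by Lemma~\ref{lem:free}. The variables act injectively on $M$, which
has at most one non-zero element in each degree. Thus $M$ is determined as an
$R_2$-module by $H_L$, which is given by \eqref{eq:GN}.
\end{proof}

\subsection{Remarks about other numbers of components}

For an L-space knot, the only even subsets of $V=\{W,Z\}$ are $\emptyset$ and
$V$, so the $E_1$ page already vanishes in degree zero. This recovers the
formality result of \cite{OSLens}. With three components, squares can form
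closed surfaces, and the function $b$ need not exist. Some step has to fail in
that case, since the Borromean rings are an L-space link whose complex is not
formal \cite{HSZ}.

\section{The surgery bimodule}\label{sec:bimodule}

In this section we deduce Theorem~\ref{thm:bimodule}. We first describe the
bimodule $\cY$ of \cite{CZZ} as a resolution of the homology of $\cX$. We then
extend the map $f$ over $\cX$ and lift it to $\cY$.

Write $M^1=H_*(C^1)$, and regard $\cM=H_*(\cX)=M\oplus M^1$ as a bimodule with
only $m_2$ non-zero.

\subsection{Staircases and the module $\cY$}\label{sec:Y}

A \emph{staircase} is a free complex over $R$ with basis
$x_0,\dots,x_r,y_1,\dots,y_r$ and differential
\[
\d x_i=0,\qquad \d y_i=W_2^{\alpha_i}x_{i-1}+Z_2^{\beta_i}x_i,
\qquad \alpha_i,\beta_i>0.
\]
Any non-zero $R$-submodule of $\bF[W_2^{\pm1},Z_2^{\pm1}]$ generated by finitely
many monomials is resolved by a staircase. The $x_i$ correspond to its minimal
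generators, and the $y_i$ to the relations between consecutive ones.

Sublinks of L-space links are L-space links \cite[Lemma~1.10]{Liu}, so
$\cCFK(L_2)$ is homotopy equivalent to a staircase $\cS$ determined by
$\Delta_{L_2}$ \cite{OSLens}. Its homology $I$ is a monomial ideal of $R$. By
\ref{X2}, we have $M^1\cong I[T^{\pm1}]$, with $U_1$ acting as $U_2$. By
\ref{X3}, the maps $v_*,h_*\colon M\to M^1$ are localizations of $M$, and hence
are injective. So every monomial of $\cK$ acts injectively on the appropriate
summand of $\cM$, and its action is determined by its effect on degrees. Thus
$\cM$ depends only on $\Lambda$ and the Alexander polynomials.

In each $A_1$-grading, $M$ and $M^1$ are finitely generated over $R[U_1]$, and
therefore over $R$. Up to a grading shift, they are monomial submodules of
$\bF[W_2^{\pm1},Z_2^{\pm1}]$. The sum of their staircase resolutions is an exact
sequence
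\[
0\to\cY_1\xrightarrow{\ \d\ }\cY_0\xrightarrow{\ \pi\ }\cM\to0.
\]
On $\cY=\cY_0\oplus\cY_1$, set $m_1=\d$. For each monomial $a\in\cK$, let
$m_2(a,-)$ be a homogeneous chain map lifting the action of $a$ on $\cM$, using
the identity for the two idempotents. Let $m_3(a,a',-)\colon\cY_0\to\cY_1$ be
the homotopy between $m_2(a,m_2(a',-))$ and $m_2(aa',-)$, and set $m_j=0$ for
$j>3$. The $A_\infty$-relation with three algebra inputs asks that a certain map
$\cY_0\to\cY_1$ vanish. It does, because its composition with the injection $\d$
is zero. The higher relations hold because $\cY$ has only two levels.

This is the bimodule ${}_{\cK}\cY_\Lambda(L)^R$ of \cite[Section~5]{CZZ}. There
the maps $m_2(a,-)$ are specified as homotopically non-trivial chain maps of the
appropriate degree, which is equivalent to asking that they lift the action of
$a$.

\subsection{Idempotent 1}

The next lemma is a variant of the computations with endomorphisms of staircases
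in \cite[Section~5]{CZZ}.

\begin{lem}\label{lem:unique}
Any two degree preserving, $\cK_1\otimes R$-linear quasi-isomorphisms
$C^1\to M^1$ are homotopic.
\end{lem}

\begin{proof}
Let $D_j$ be the part of $\Hom_R(\cS,I)$ in Maslov bigrading $(j,j)$. We use the
model of $C^1$ from \ref{X2}. Since $U_1+U_2$ annihilates $M^1$, the group of
homotopy classes of degree preserving chain maps $C^1\to M^1$ is
$H_0(D)\oplus H_{-1}(D)$.

By parity, an element of $D_j$ is supported on the $x_i$ when $j$ is even, and
on the $y_i$ when $j$ is odd. In the second case it is a cycle. The elements of
$D_0$ are the maps $x_i\mapsto c_i[x_i]$, and the elements of $D_{-1}$ are the
maps $y_i\mapsto c_i'[Z_2^{\beta_i}x_i]$, where $c_i,c_i'\in\bF$ and the
brackets denote classes in $I$. The differential $D_0\to D_{-1}$ is given by
$c_i'=c_{i-1}+c_i$, which is the cellular coboundary of an interval. Hence
$H_0(D)=\bF$ and $H_{-1}(D)=0$, and there is only one non-zero homotopy class.
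\end{proof}

\subsection{The actions of $\sigma$ and $\tau$}

\begin{prop}\label{prop:bimodule-formal}
There is a homogeneous quasi-isomorphism of bimodules $F\colon\cX\to\cM$.
\end{prop}

\begin{proof}
Let $f\colon C\to M$ be the map from Section~\ref{sec:proof}. Localize $f$ at
$Z_1$ and at $W_1$, and transport the two results along the equivalences in
\ref{X3}. We obtain degree preserving quasi-isomorphisms
$f_v,f_h\colon C^1\to M^1$ with $f_vv\simeq v_*f$ and $f_hh\simeq h_*f$. By
Lemma~\ref{lem:unique}, $f_v\simeq f_h$. So there are homogeneous maps
$k_\sigma,k_\tau\colon C\to M^1$ with
\[
k_\sigma\d=f_vv+v_*f\qquad\text{and}\qquad k_\tau\d=f_vh+h_*f,
\]
which are $R$-linear and satisfy the same relations \eqref{eq:relations} as
$\sigma$ and $\tau$, respectively. For $a\in\cK_1$, define
\[
F_1=f\oplus f_v,\qquad F_2(a\sigma,x)=a\,k_\sigma(x),\qquad
F_2(a\tau,x)=a\,k_\tau(x),
\]
and let all other components be zero. The equation $dF=0$ holds with no algebra
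input because $F_1$ is a chain map. With one input it follows from the linearity
of $F_1$ and the two homotopy equations. With two inputs it follows from the
linearity of $k_\sigma$ and $k_\tau$. There are no further terms.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bimodule}}

Since $\cX$ is free over $R$, the components of $F$ lift through $\pi$ to a
homogeneous morphism $G^0\colon\cX\to\cY$ with values in $\cY_0$. The map $\pi$,
extended by zero on $\cY_1$, commutes strictly with all of the $m_j$. Hence
$\pi\circ dG^0=dF=0$. The $\cY_0$-component of $dG^0$ is therefore $\d\circ G^1$
for a unique morphism $G^1$ with values in $\cY_1$.

Set $G=G^0+G^1$. The only operation which maps $\cY_1$ to $\cY_0$ is $\d$, so
$dG$ takes values in $\cY_1$. For the same reason, the $\cY_0$-component of the
equation $d(dG)=0$ reads $\d\circ dG=0$. As $\d$ is injective on $\cY_1$, we get
$dG=0$. Also $G_1$ is a quasi-isomorphism, since $\pi G_1=F_1$.

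By Lemma~\ref{lem:free}, the complex underlying the cone of $G$ has an
$R$-linear contraction $\eta$. Viewing $\eta$ as a bimodule morphism, we have
$d\eta=\id+\nu$, where each term of $\nu$ has at least one algebra input. The
series $\sum_{i\ge0}\nu^i$ is then finite for each number of inputs, and defines
a cycle inverse to $d\eta$. Thus $\id=d\big(\eta\circ(d\eta)^{-1}\big)$. The
cone is contractible, and $G$ is a homotopy equivalence. All of the maps
involved are homogeneous, so by Lemma~\ref{lem:continuous} below the equivalence
passes to completions. Finally, $\cY$ was built from $\cM$ alone, which proves
the last claim of the theorem. \qed

\subsection{Completions}\label{sec:completions}

As in \cite{CZZ}, we use the chiral topology of \cite{ZemBordered,ZemExact}. A
basis of neighborhoods of $0$ in $\cK$ is given by the right ideals $J_n$
generated by
\[
W_1^n,\quad Z_1^n,\quad \sigma Z_1^n,\quad \tau W_1^n
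\quad\text{and}\quad U_1^n\in\cK_1.
\]
The bimodules $\cX$ and $\cY$ are finite dimensional in each degree, and are
completed by taking the product over all degrees. For a map with inputs
$(a_j,\dots,a_1,x)$, continuity means the following. Fix a degree $\delta$, one
input position, and the inputs to its left. Then the output has no component in
degree $\delta$ once the input in that position is close enough to $0$,
uniformly in the inputs to its right.

\begin{lem}\label{lem:continuous}
Homogeneous maps from $\cX$ or $\cY$ to $\cX$ or $\cY$, with any number of
algebra inputs, are continuous.
\end{lem}

\begin{proof}
We may take the algebra inputs to be monomials. These act injectively on
degrees, which settles the position of $x$. Now suppose that $a_p\in J_n$, so
that $a=a_p\cdots a_1\in J_n$. With $a_j,\dots,a_{p+1}$ fixed, the output can
lie in degree $\delta$ for only one value of $a\cdot\deg x$. Both Maslov
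gradings are bounded above on $\cX$ and $\cY$. If $a\in U_1^n\cK$, then $a$
lowers one of them by at least $2n$, so this value is missed for large $n$.
Otherwise $a$ is one of $a'$, $\sigma a'$ or $\tau a'$, with $a'$ in the ideal
$(W_1^n,Z_1^n)$ of $\cK_0$. In each case $a'\cdot\deg x$ must take one
prescribed value, and the same bound rules this out for large $n$.
\end{proof}

\end{document}
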